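\documentclass[oneside,english,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ze}{\Z_{\mathrm{even}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Delocalization of uniform graph homomorphisms from $\Z^2$ to $\Z$ via tower moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chandgotia, Peled, Sheffield and Tassy proved that uniform graph homomorphisms from $\Z^2$ to $\Z$, the height functions of square ice, delocalize and have no translation-invariant Gibbs measure. We give a short, self-contained proof that uses only counting and the Cauchy--Schwarz inequality. The argument is of Mermin--Wagner type, with the tower moves of Luby, Randall and Sinclair standing in for a continuous symmetry. It also shows that, with zero boundary conditions at distance $L$, no value of the height has probability larger than $C/\sqrt{\log L}$. This recovers the logarithmic lower bound on the variance.
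\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \emph{homomorphism height functions} on the square lattice, that is, functions $f:\Z^2\to\Z$ that change by exactly one along each edge and are even at the origin. Their gradients are the configurations of square ice, the $6$-vertex model with equal weights, and their residues modulo $3$ are proper $3$-colorings. The basic question about the uniform model is whether the height at a fixed vertex spreads out as the boundary recedes.

Chandgotia, Peled, Sheffield and Tassy~\cite{CPST} showed that it does, and that no translation-invariant Gibbs measure exists. Their proof follows Sheffield~\cite{Sh} in classifying the ergodic Gibbs measures. It combines the FKG inequality, cluster swapping, the variational principle, the Burton--Keane argument and Zhang's non-coexistence argument. Glazman and Peled~\cite[Section 9]{GP} sketched a percolation proof of delocalization, the shortest earlier one known to us, based on circuits in an auxiliary triangular lattice. Glazman and Lammers~\cite{GL} combined these circuits with a new FKG inequality and the non-coexistence theorem to treat the $6$-vertex model with weights $a,b\le c\le a+b$. The variance of the uniform model was shown to be logarithmic by Duminil-Copin, Harel, Laslier, Raoufi and Ray~\cite{DHLRR}, using Russo--Seymour--Welsh theory and taking delocalization as an input. Another route goes through the Bethe ansatz~\cite{DKMO}.

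The proof given here uses none of these tools. Its starting point is that the discrete Laplacian of $f$ counts local moves: up to a factor of $2$, it is the number of ways to raise $f$ minus the number of ways to lower it, where a move may act on a straight segment as well as on a single vertex. The total of this signed count is therefore unaffected by local changes. If each move is weighted by a slowly varying function of its position, the signed count has small variance. Its covariance with the event $\{f(\zero)>k\}$, however, controls the probability that $f(\zero)=k$. The Cauchy--Schwarz inequality then shows that this probability is small.

\subsection{Notation}

\subsubsection{The lattice}
We write $u\sim v$ for adjacent vertices of $\Z^2$, and connectivity always refers to this adjacency. The origin is $\zero$ and the basis vectors are $e_1,e_2$. Let $\Ze^2$ be the set of $v$ with $\|v\|_1$ even and let $\Lambda(L):=\{v\colon\|v\|_1\le L\}$. For $S\subset\Z^2$, the set $S^+$ consists of $S$ and its neighbors. The Laplacian and the Dirichlet energy are
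\[
\Delta f(v):=\sum_{u\colon u\sim v}\bigl(f(u)-f(v)\bigr),\qquad \cE(\phi):=\sum_{\{u,v\}\colon u\sim v}\bigl(\phi(u)-\phi(v)\bigr)^2 .
\]
The letter $C$ denotes absolute constants, whose value may change between occurrences.

\subsubsection{Gibbs measures}
From now on, a \emph{height function} is a homomorphism height function on $\Z^2$. Let $\Lambda\subseteq\Z^2$ be finite or infinite. A random height function $f$ is \emph{uniform in $\Lambda$} if, for each finite $V\subseteq\Lambda$, its conditional law given its values off $V$ is uniform on the height functions having those values. A \emph{Gibbs measure} is the law of a height function that is uniform in $\Z^2$. It is \emph{$\Ze^2$-translation-invariant} if it is preserved by the translations in $\Ze^2$.

For finite $\Lambda$, let $\mu^\Lambda$ be the uniform measure on the height functions that, outside $\Lambda$, equal $0$ on $\Ze^2$ and $1$ elsewhere. If $\Lambda^+\setminus\Lambda\subset\Ze^2$, as happens for $\Lambda(L)$ with $L$ odd, then the marginal of $\mu^\Lambda$ on $\Lambda^+$ is the measure with zero boundary conditions, denoted $\mu^{\Lambda,0}$ in~\cite{CPST}.

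\subsection{Results}

\begin{thm}\label{thm:main}
There is no $\Ze^2$-translation-invariant Gibbs measure.
\end{thm}

\begin{thm}\label{thm:finite}
Let $L\ge1$, let $\Lambda\supseteq\Lambda(L)$ be finite and let $f$ be sampled from $\mu^\Lambda$. Then
\[
\P(f(\zero)=k)\le\frac{C}{\sqrt{\log(L+2)}}\qquad\text{for all }k\in\Z.
\]
\end{thm}

In particular, under $\mu^{\Lambda(L)}$ we have $\P(|f(\zero)|>M)\to1$ as $L\to\infty$, for every $M$. The two theorems therefore contain both assertions of the main result of~\cite{CPST} (Theorem 1.2 there). By Chebyshev's inequality, Theorem~\ref{thm:finite} also shows that the variance of $f(\zero)$ is at least a constant times $\log L$ for large $L$, a bound first proved in~\cite{DHLRR}.

The proof borrows the following ideas, although it relies on no external result.
\begin{enumerate}
\item Tower moves were introduced by Luby, Randall and Sinclair~\cite{LRS} to sample tilings and Eulerian orientations. Lemma~\ref{lem:towers} is in essence the cancellation behind their mixing-time bound. For dimer models this cancellation was exploited further by Wilson~\cite{Wi} and by Laslier and Toninelli~\cite{LT}.
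\item Testing against a slowly varying function and applying the Cauchy--Schwarz inequality is the method of Mermin and Wagner~\cite{MW}. For real-valued surfaces with hard constraints, Mi\l o\'s and Peled~\cite{MP} gave an argument of this family which, like ours, needs steep stretches to be rare.
\item Reflecting a cluster about a level is a standard operation, see~\cite{BHM}. Cohen-Alloro and Peled~\cite{CP} used cluster reflections to show that extremal gradients are rare. Lemma~\ref{lem:runs} is in the same spirit.
\item Theorem~\ref{thm:pinned} is analogous to the statement in~\cite{Sh,CPST} that, for two independent samples $f,g$, the sets $\{f>g\}$ and $\{f<g\}$ do not both percolate. The idea of flipping infinite clusters comes from there. Those proofs continue with entropy and the Burton--Keane argument, both of which we replace by counting towers.
\end{enumerate}
What we believe to be new is the use of towers to bound equilibrium fluctuations from below (Section~\ref{sec:anti}) and to exclude the coexistence of infinite clusters at a vertex (Section~\ref{sec:pinned}).

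\section{No translation-invariant Gibbs measures}\label{sec:deduction}

We deduce both results from two statements, which are proved in Sections~\ref{sec:anti} and~\ref{sec:pinned}.

Fix $\Lambda\subseteq\Z^2$ and call a set \emph{free} if it is a finite subset of $\Lambda$. A \emph{$k$-cluster} of a height function $f$ is a connected component of $\{f\ne k\}$. Since $f$ cannot skip a value, each $k$-cluster lies either \emph{above} $k$ or \emph{below} $k$. A vertex $v$ is \emph{pinned} if, with $k=f(v)$, it is adjacent both to a non-free $k$-cluster above $k$ and to a non-free $k$-cluster below $k$.

\begin{thm}\label{thm:anti}
Let $f$ be uniform in $\Lambda$ and suppose that almost surely no vertex is pinned. If $\phi:\Z^2\to[0,\infty)$ has free support and $\phi(\zero)=1$, then
\[
\P(f(\zero)=k)\le C\sqrt{\cE(\phi)}\qquad\text{for all }k\in\Z.
\]
\end{thm}

\begin{thm}\label{thm:pinned}
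Let $\Lambda=\Z^2$ and let $f$ be sampled from a $\Ze^2$-translation-invariant Gibbs measure. Then almost surely no vertex is pinned.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}]
Consider the function
\[
\phi_L(v):=\max\Bigl\{0,\ 1-\frac{\log(1+\|v\|_1)}{\log(L+2)}\Bigr\},
\]
which is supported in $\Lambda(L)$. There are $8r+4$ edges between the spheres of radii $r$ and $r+1$, so
\[
\cE(\phi_L)\le\sum_{r=0}^{L}\frac{8r+4}{(r+1)^2\log^2(L+2)}\le\frac{C}{\log(L+2)}.
\]
A sample $f$ of $\mu^\Lambda$ is uniform in $\Lambda$. It has no pinned vertex, since $\{f>k\}\subseteq\Lambda$ when $k\ge1$ and $\{f<k\}\subseteq\Lambda$ when $k\le0$. Theorem~\ref{thm:anti} with $\phi=\phi_L$ thus gives Theorem~\ref{thm:finite}.

If $f$ were sampled from a $\Ze^2$-translation-invariant Gibbs measure then, by Theorem~\ref{thm:pinned}, we could apply Theorem~\ref{thm:anti} with $\Lambda=\Z^2$ and every $\phi_L$. Letting $L\to\infty$ would give $\P(f(\zero)=k)=0$ for all $k$, which is impossible.
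\end{proof}

\section{Tools}

\subsection{Finite modifications}
We use uniformity mostly in the following form.

\begin{lemma}\label{lem:count}
Let $f$ be uniform in $\Lambda$, let $E,E'$ be measurable sets of height functions and let $\Psi:E\to E'$ be measurable and at most $m$-to-one. If $\Psi(h)$ agrees with $h$ off a free set, which may depend on $h$, for every $h\in E$, then $\P(f\in E)\le m\,\P(f\in E')$.
\end{lemma}

\begin{proof}
Take finite sets $V_n$ increasing to $\Lambda$ and let $E_n:=\{h\in E\colon \Psi(h)=h\text{ off }V_n\}$. Conditioning on $f$ off $V_n$ and counting gives $\P(f\in E_n)\le m\,\P(f\in E')$. The sets $E_n$ increase to $E$.
\end{proof}

\subsection{Towers (following Luby--Randall--Sinclair)}
A \emph{segment} is a set $S=\{v,v+e,\dots,v+(n-1)e\}$ with $v\in\Z^2$, $e\in\{e_1,e_2\}$ and $n\ge1$. We index segments by the triple $(v,e,n)$, so that \emph{each singleton is counted twice}. Write $S\approx S'$ if $S'$ meets $S^+$. This relation is symmetric. For a height function $f$ define
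\begin{align*}
U_S(f)&:=\one\{\text{$f$ is monotone along $S$ and $f+2\cdot\one_S$ is a height function}\},\\
D_S(f)&:=\one\{\text{$f$ is monotone along $S$ and $f-2\cdot\one_S$ is a height function}\},
\end{align*}
and $X_S:=U_S-D_S$. We call $S$ an \emph{up-tower} of $f$ if $U_S(f)=1$ and a \emph{down-tower} if $D_S(f)=1$. Thus a monotone segment is an up-tower exactly when $f$ increases along every edge leaving it. In particular, a singleton is an up-tower exactly when it is a local minimum.

The functions $U_S,D_S$ depend only on the heights in $S^+$, and $f\mapsto f+2\cdot\one_S$ is a bijection from $\{U_S=1\}$ to $\{D_S=1\}$. Hence, if $f$ is uniform in $\Lambda$, $S$ is free and $G(f)$ is integrable, conditioning on $f$ off $S$ gives
\begin{equation}\label{eq:parts}
\E\bigl[X_S(f)\,G(f)\bigr]=\E\bigl[U_S(f)\,\bigl(G(f)-G(f+2\cdot\one_S)\bigr)\bigr].
\end{equation}

A \emph{monotone ray} of $f$ is a horizontal or vertical half-line along which $f$ is monotone.

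\begin{lemma}\label{lem:towers}
If the height function $f$ has no monotone ray then, for every $v$,
\begin{equation}\label{eq:towers}
\tfrac12\Delta f(v)=\#\{\text{up-towers with highest vertex $v$}\}-\#\{\text{down-towers with lowest vertex $v$}\},
\end{equation}
and both counts are at most $2$.
\end{lemma}

\begin{proof}
By the symmetry $f\mapsto-f$, it suffices to show that the first count is $\max\{0,\frac12\Delta f(v)\}$. The highest vertex of an up-tower $S$ has no lower neighbor if $|S|=1$ and exactly one if $|S|\ge2$. So if $v$ has no lower neighbor, the count is $2$ and $\Delta f(v)=4$. If $v$ has two or more, the count is $0$ and $\Delta f(v)\le0$.

Suppose that $v$ has a single lower neighbor $v+e$, so that $\Delta f(v)=2$. Let $n$ be the largest integer with $f(v+ne)=f(v)-n$. The only candidate is $S=\{v,v+e,\dots,v+ne\}$. The function $f$ increases from $v$ to $v-e$ and from $v+ne$ to $v+(n+1)e$. For a unit vector $e'\perp e$ and $0\le j\le n$,
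\[
f(v+e'+je)\ge f(v+e')-j=f(v)+1-j=f(v+je)+1.
\]
Thus $f$ increases along every edge leaving $S$, and the count is $1$.
\end{proof}

\begin{cor}\label{cor:conservation}
If $f$ has no monotone ray and $U_S(f)=1$, then
\[
\sum_{S'\colon S'\approx S}X_{S'}(f+2\cdot\one_S)=\sum_{S'\colon S'\approx S}X_{S'}(f).
\]
\end{cor}

\begin{proof}
The function $f+2\cdot\one_S$ has no monotone ray either, so both sums have finitely many non-zero terms. Subtract~\eqref{eq:towers} for $f$ from~\eqref{eq:towers} for $f+2\cdot\one_S$ and sum over $v$. The left side is $\sum_v\Delta\one_S(v)=0$. On the right side, each $S'\approx S$ contributes $X_{S'}(f+2\cdot\one_S)-X_{S'}(f)$ and the other segments contribute nothing.
\end{proof}

\subsection{Reflection of clusters}\label{sec:reflection}
To \emph{reflect} a $k$-cluster is to replace $f$ by $2k-f$ on it. Reflecting any family of $k$-clusters produces a height function with the same $k$-clusters. Since a vertex $v$ is adjacent to at most four $k$-clusters, a map that only reflects $f(v)$-clusters adjacent to $v$ is at most $16$-to-one.

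In the next two lemmas, $f$ is uniform in $\Lambda$ and almost surely has no pinned vertex.

\begin{lemma}\label{lem:runs}
For every segment $S$, $\P(\text{$f$ is monotone along $S$})\le5\,(2/3)^{|S|}$. In particular, $f$ almost surely has no monotone ray.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_n$ be a straight path with $n\ge2$. Let $R$, $R'$ and $R''$ be the events that $f$ decreases along $v_0,\dots,v_n$, along $v_1,\dots,v_n$ and along $v_0,\dots,v_{n-1}$, respectively. On $R$, let $Q'$ be the $f(v_1)$-cluster of $v_0$ and let $Q''$ be the $f(v_{n-1})$-cluster of $v_n$. Then $Q''$ is contained in the $f(v_1)$-cluster of $v_2$. As $v_1$ is not pinned, at least one of $Q',Q''$ is free.

Reflecting $Q'$ changes $f(v_0)$ and no other height on the path, so it is an injection from $R$ to $R'\setminus R$. Likewise, reflecting $Q''$ is an injection from $R$ to $R''\setminus R$. By Lemma~\ref{lem:count},
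\[
\P(R)\le\P(R,\ Q'\text{ free})+\P(R,\ Q''\text{ free})\le\P(R'\setminus R)+\P(R''\setminus R).
\]
That is, $3\P(R)\le\P(R')+\P(R'')$, and induction on $n$ gives $\P(R)\le(2/3)^{n-1}$ for all $n\ge1$. Taking $n=|S|-1$ and both directions along $S$ proves the bound, which is trivial for $|S|=1$.
\end{proof}

\begin{lemma}\label{lem:minimum}
Suppose that $\zero\in\Lambda$ and let $q_k:=\P(f(\zero)=k\text{ and $\zero$ is a local minimum})$. Then
\[
\P(f(\zero)=k)\le16\,(q_k+q_{k-2}).
\]
\end{lemma}

\begin{proof}
Suppose that $f(\zero)=k$. As $\zero$ is not pinned, the $k$-clusters adjacent to it on one of the two sides of $k$ are all free. Reflecting them makes $\zero$ a local minimum or maximum of height $k$. A local maximum of height $k$ at $\zero$ has probability $q_{k-2}$, by uniformity. Now apply Lemma~\ref{lem:count} with $m=16$.
\end{proof}

\section{Anti-concentration of the height}\label{sec:anti}

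In this section we prove Theorem~\ref{thm:anti}. Set
\[
w_S:=\min_{v\in S}\phi(v),\qquad A:=\sum_S w_S\,X_S(f).
\]
Only finitely many segments have $w_S\ne0$, and all of them are free.

\begin{lemma}\label{lem:variance}
$\E[A^2]\le C\,\cE(\phi)$.
\end{lemma}

\begin{proof}
Let $K(S,S'):=\E[X_S(f)X_{S'}(f)]$. This kernel is symmetric and, by Lemma~\ref{lem:runs},
\begin{equation}\label{eq:Kbound}
|K(S,S')|\le5\,(2/3)^{\max(|S|,|S'|)}.
\end{equation}
For free $S$ we claim that
\begin{equation}\label{eq:Krows}
K(S,S')=0\ \text{ unless }S'\approx S,\qquad\text{and}\qquad\sum_{S'\colon S'\approx S}K(S,S')=0.
\end{equation}
The first assertion is~\eqref{eq:parts} with $G=X_{S'}$, which does not depend on the heights in $S$ when $S'\not\approx S$. For the second, take $G=\sum_{S'\approx S}X_{S'}$. This series converges absolutely in $L^1$ by Lemma~\ref{lem:runs}, and the right side of~\eqref{eq:parts} vanishes by Corollary~\ref{cor:conservation}.

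Write $2w_Sw_{S'}=w_S^2+w_{S'}^2-(w_S-w_{S'})^2$ and sum against $K$ over ordered pairs $S\approx S'$. The first two terms contribute nothing, by~\eqref{eq:Krows} and symmetry. Therefore
\begin{equation}\label{eq:dirichlet}
\E[A^2]=\sum_{S\approx S'}K(S,S')\,w_Sw_{S'}=-\frac12\sum_{S\approx S'}K(S,S')\,(w_S-w_{S'})^2.
\end{equation}

Let $S\approx S'$ and $n=\max(|S|,|S'|)$. The set $S\cup S'$ is connected and has at most $2n$ vertices, and $w_S,w_{S'}$ are values of $\phi$ on it. Applying the Cauchy--Schwarz inequality along a path in this set gives
\[
(w_S-w_{S'})^2\le2n\sum_{\{u,v\}\subseteq S\cup S',\ u\sim v}\bigl(\phi(u)-\phi(v)\bigr)^2.
\]
For a given $n$, each edge appears on the right for at most $Cn^6$ pairs $(S,S')$, since both segments have length at most $n$ and lie within distance $2n$ of the edge. With~\eqref{eq:Kbound} and~\eqref{eq:dirichlet} this yields
\[
\E[A^2]\le C\sum_{n\ge1}n^7(2/3)^n\,\cE(\phi).\qedhere
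\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Let $G(f):=\one\{f(\zero)>k\}$. By~\eqref{eq:parts},
\[
-\E[A\,G(f)]=\sum_S w_S\,\E\bigl[U_S(f)\bigl(G(f+2\cdot\one_S)-G(f)\bigr)\bigr].
\]
All terms are non-negative because $G$ is increasing, and each of the two copies of $S=\{\zero\}$ contributes at least $q_k$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:variance} give
\[
2q_k\le\sqrt{\E[A^2]}\le C\sqrt{\cE(\phi)}
\]
for every $k$. The theorem now follows from Lemma~\ref{lem:minimum}.
\end{proof}

\section{Translation-invariant Gibbs measures have no pinned vertices}\label{sec:pinned}

In this section we prove Theorem~\ref{thm:pinned}. Here $\Lambda=\Z^2$, so the free sets are the finite ones. Fix $v\in\Z^2$ and $k\in\Z$, and let $\cP$ be the set of height functions that equal $k$ at $v$ and for which $v$ is pinned. We must show that $\P(f\in\cP)=0$.

For a height function $h$, let $\hat h$ be obtained by reflecting all the infinite $k$-clusters that lie below $k$. Define
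\[
\cU_S:=\{h\colon U_S(\hat h)=1\},\qquad\cD_S:=\{h\colon D_S(\hat h)=1\}.
\]
We compare these events in two ways. Translation invariance shows that up-towers and down-towers of $\hat f$ have the same density. The Gibbs property shows that up-towers are at least as frequent, with a surplus coming from pinned vertices.

Let $\cS$ contain one segment from each class under translations by $\Ze^2$, chosen so that $\{v\}\in\cS$.

\begin{lemma}\label{lem:balance}
$\sum_{S\in\cS}\P(f\in\cU_S)=\sum_{S\in\cS}\P(f\in\cD_S)<\infty$.
\end{lemma}

\begin{proof}
The law of $\hat f$ is $\Ze^2$-translation-invariant. For any vertex $u$ and unit vector $e$ we thus have
\[
\P\bigl(|\hat f(u+2ne)-\hat f(u)|=2n\bigr)\le2\,\P\bigl(|\hat f(u)|\ge n\bigr)\longrightarrow0\quad\text{as }n\to\infty,
\]
so $\hat f$ almost surely has no monotone ray. Apply~\eqref{eq:towers} to $\hat f$ at the vertices $\zero$ and $e_1$, add, and take expectations. The left side vanishes, because $\E[\hat f(e)-\hat f(\zero)]=\E[\hat f(e_1)-\hat f(e_1-e)]$ for every unit vector $e$. The translates of $\{\zero,e_1\}$ by $\Ze^2$ partition the lattice, so the expected number of up-towers of $\hat f$ with highest vertex in $\{\zero,e_1\}$ equals $\sum_{S\in\cS}\P(f\in\cU_S)$. This number is at most $4$. The same applies to down-towers and their lowest vertices.
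\end{proof}

\begin{lemma}\label{lem:lowering}
For every segment $S$ we have $\P(f\in\cD_S)\le\P(f\in\cU_S)$. Moreover,
\[
\P(f\in\cD_{\{v\}})\le\P(f\in\cU_{\{v\}}\setminus\cP).
\]
\end{lemma}

\begin{proof}
Given $h\in\cD_S$, let $g:=\hat h-2\cdot\one_S$. The set $\{g<k\}$ is contained in $\{\hat h<k\}\cup S$, so its components are finite. Also $\{g>k\}\subseteq\{\hat h>k\}$. Hence each infinite $k$-cluster of $g$ lies above $k$ and is contained in an infinite $k$-cluster of $h$, which we call its \emph{parent}. Let $h'$ be obtained from $g$ by reflecting the infinite $k$-clusters whose parent lies below $k$ in $h$. Then $\widehat{h'}=g$, so $h'\in\cU_S$. We check that Lemma~\ref{lem:count} applies to $h\mapsto h'$ with $m=1$.

\emph{The change is finite.} If $u\notin S$ and $h'(u)\ne h(u)$, then $u$ lies in an infinite $k$-cluster of $h$ but in a finite $k$-cluster of $g$. The latter cluster meets $S^+$, since otherwise it would also be a $k$-cluster of $h$. Only finitely many clusters meet $S^+$.

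\emph{The map is injective.} The function $h'$ determines $\hat h=\widehat{h'}+2\cdot\one_S$. So two preimages of $h'$ differ only by reflections of infinite clusters. They also agree off a finite set, and hence they are equal.

This proves the first inequality. For the second, let $S=\{v\}$ and suppose that $h'(v)=k$. Then $g(v)=k$ and $\hat h(v)=k+2$. All infinite $k$-clusters of $g$ adjacent to $v$ therefore have the same parent, namely the $k$-cluster of $h$ containing $v$. In $h'$ they all lie on the same side of $k$, so $v$ is not pinned. Thus the image of the map avoids $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinned}]
Summing Lemma~\ref{lem:lowering} over $S\in\cS$ and comparing with Lemma~\ref{lem:balance} shows that $\P(f\in\cU_{\{v\}}\cap\cP)=0$. Given $h\in\cP$, reflect the finite $k$-clusters that are adjacent to $v$ and lie below $k$. The vertex $v$ remains pinned, and each of its neighbors now lies above $k$ or in an infinite $k$-cluster. The resulting function is therefore in $\cU_{\{v\}}\cap\cP$. By Lemma~\ref{lem:count},
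\[
\P(f\in\cP)\le16\,\P(f\in\cU_{\{v\}}\cap\cP)=0.
\]
A union bound over $v$ and $k$ completes the proof.
\end{proof}

\section{Discussion and open questions}

\begin{enumerate}
\item The dimension matters in two places: in Lemma~\ref{lem:towers}, where the only other vertices with positive Laplacian besides local minima are those with a single lower neighbor, and in the bound on $\cE(\phi_L)$. No planar topology is used. Our argument does not give the matching upper bound on the variance, for which see~\cite{DHLRR}.

\item Uniform weights are needed for~\eqref{eq:parts}. Is there a weighted count of towers that plays the role of~\eqref{eq:towers} for other $6$-vertex weights in the delocalized regime?

\item The proof of Theorem~\ref{thm:anti} uses the absence of pinned vertices only through Lemmas~\ref{lem:runs} and~\ref{lem:minimum}. Is there an equally elementary bound on the probability of long monotone segments under boundary conditions of non-zero, non-extremal slope?
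\end{enumerate}

\end{document}
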